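\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

{\theoremstyle{definition}\newtheorem{defn}{Definition}}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}{Problem}

\newcommand{\stp}{\ensuremath{\Sigma^p_2}}
\newcommand{\ptp}{\ensuremath{\Pi^p_3}}
\newcommand{\VEC}[1]{\vec{\mathbf{#1}}}
\newcommand{\problem}[3]{%
  \begin{center}\fbox{\begin{minipage}{.92\textwidth}
  #1\par\smallskip\textsf{INPUT:} #2\par\textsf{QUESTION:} #3
  \end{minipage}}\end{center}}

\title{A short proof of the hardness of the star and biclique\\ coloring and choosability problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star (biclique) coloring of a graph is a coloring in which every maximal induced star (complete bipartite subgraph) receives at least two colors. Groshaus, Soulignac, and Terlisky proved that, for every $k\geq2$, the star and biclique $k$-coloring problems are \stp-complete and the star and biclique $k$-choosability problems are \ptp-complete, even on $\{C_4,K_{k+2}\}$-free graphs. We give a short, self-contained proof of this result. One construction turns both problems into questions about ordinary vertex colorings. For choosability, every variable is then represented by a complete bipartite graph $K_{k,t}$, and the value of $t$ alone decides how the variable is quantified. No induction on $k$ is needed.

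\smallskip\noindent\textbf{Keywords:} star coloring, biclique coloring, choosability, polynomial hierarchy.
\end{abstract}

\section{Introduction}

Several variants of graph coloring allow monochromatic edges and forbid monochromatic maximal subgraphs of a given shape. When the shape is a clique, a star, or a biclique, there can be exponentially many such subgraphs, and checking a coloring is already a hard task. This tends to place the variants one level higher in the polynomial hierarchy than their classical counterparts. For instance, vertex $k$-choosability is $\Pi^p_2$-complete for $k\geq3$~\cite{ERT,GT}, while Marx~\cite{Marx} showed that clique $k$-coloring is \stp-complete and clique $k$-choosability is \ptp-complete for $k\geq2$.

Groshaus, Soulignac, and Terlisky~\cite{GST} obtained the same classification for stars and bicliques, for every $k\geq 2$ and with the input restricted to $\{C_4,K_{k+2}\}$-free graphs. We know of no other proof of their result. Their argument consists of three reductions: one for coloring, one for $2$-choosability, and one from $k$-choosability to $(k+1)$-choosability. These use six kinds of gadgets. Much of the work goes into avoiding induced $C_4$'s, since the gadget that does this for colorings fails for lists.

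In this article we prove the same result with two ideas. The first is to separate the formula from the quantifiers. We encode the quantifiers in an auxiliary graph, called a \emph{frame}, which is to be vertex colored in the usual sense. The literals are pairwise non-adjacent in the frame, and this one condition lets us transfer its edges to the final graph without creating a $C_4$, with or without lists. Maximal stars are thus examined only once. The second idea is that the graphs $K_{k,t}$, for three values of $t$, simulate the three quantifiers in $\forall\exists\forall$. A single pigeonhole argument covers the three cases and every $k$.

Some ingredients come from earlier work. The switchers and the use of leaves are taken from~\cite{GST}, as is the plan, derived there from~\cite{Marx}, of reading valuations from the monochromatic stars at one vertex. Our graph of literals and clauses, and the restriction on formulas that keeps it $\{C_4,K_4\}$-free, are those used by Mac\^edo Filho, Dantas, Machado, and de Figueiredo~\cite{MDMF} to prove that verifying a biclique coloring is coNP-complete. Our lemma on $K_{k,t}$ refines the folklore fact that this graph is $k$-choosable exactly when $t<k^k$ (see~\cite{Mudrock}). The case $t=k^k-1$ underlies the forcers of~\cite{Marx,GST}. Finally, simulating quantifiers by small bipartite graphs with lists goes back to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. For $k=2$, two of our gadgets are essentially their $\exists$- and $\forall$-graphs, as presented in~\cite{Gutner}.

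Section~\ref{sec:preliminaries} fixes the terminology and the source problems. Section~\ref{sec:coloring} introduces frames and settles the coloring problems (Theorem~\ref{thm:coloring}), and Section~\ref{sec:choosability} settles the choosability problems (Theorem~\ref{thm:choosability}). The only result used without proof is the completeness of quantified satisfiability. Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Proof in~\cite{GST} & This article\\
\hline
Constraints on colors & switchers, long switchers, & switchers\\
 & list switchers, keepers & \\
Copies of a literal & one per clause, tied by clusters & one\\
Quantifiers, for lists & forcers and list switchers & $K_{k,t}$\\
Analysis of maximal stars & each gadget and each reduction & one lemma\\
Choosability for $k>2$ & induction on $k$ & same as $k=2$\\
\hline
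\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:comparison}
\end{table}

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple, and $k\geq2$ is a fixed integer. We write $N(v)$ for the set of neighbors of $v$, and $G[W]$ for the subgraph induced by $W$. Distinct vertices $v,w$ are \emph{twins} if $N(v)\cup\{v\}=N(w)\cup\{w\}$. A graph is \emph{$H$-free} if it has no induced copy of $H$.

A \emph{biclique} is a vertex set that induces $K_{n,m}$ for some $n,m\geq1$. It is a \emph{star} if it has a \emph{center}, that is, a vertex adjacent to all its other vertices. Maximality always refers to inclusion. A star with at least three vertices has a unique center, and any other vertex of it has degree one in the star. This gives the following facts.

\begin{observation}\label{obs:stars}
Let $v$ be a vertex of a graph $G$.
\begin{enumerate}[(i)]
\item If $S$ is a maximal star with center $v$, then $S\setminus\{v\}$ is a maximal independent set of $G[N(v)]$.
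\item If $I$ is a maximal independent set of $G[N(v)]$ and $|I|\geq2$, then $I\cup\{v\}$ is a maximal star.
\item Every pair of twins is a maximal star.
\end{enumerate}
\end{observation}

A \emph{coloring} is any map $\rho$ from the vertices to the positive integers. It is a \emph{vertex}, \emph{star}, or \emph{biclique coloring} if no edge, maximal star, or maximal biclique is monochromatic, respectively. A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and $\rho$ is an \emph{$L$-coloring} if $\rho(v)\in L(v)$ for all $v$. When all the lists are $\{1,\ldots,k\}$ we speak of a \emph{$k$-coloring}. A graph is \emph{star (biclique) $k$-choosable} if it has a star (biclique) $L$-coloring for each $k$-list assignment $L$.

\problem{\textsc{star (biclique) $k$-coloring}}{A connected graph $G$.}{Does $G$ have a star (biclique) $k$-coloring?}

\problem{\textsc{star (biclique) $k$-choosability}}{A connected graph $G$.}{Is $G$ star (biclique) $k$-choosable?}

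A star or biclique is maximal exactly when no single vertex can be added to it, so maximality can be tested in polynomial time. The coloring problems ask whether there is a coloring such that every vertex set passes a polynomial-time test, so they belong to \stp. The choosability problems add a universal quantifier over lists, whose colors can be taken from $\{1,\ldots,k|V(G)|\}$, so they belong to \ptp. Moreover, the bicliques of a $C_4$-free graph are its stars. Hence it only remains to prove hardness, and only for stars.

We regard a CNF formula $\psi$ as a set of clauses, and a clause as a set of literals. A \emph{valuation} is identified with its set of true literals. Thus it contains exactly one of $v,\overline v$ for each variable $v$, and it \emph{satisfies} $\psi$ when it meets every clause. For CNF formulas $\psi$, deciding
\[
(\exists\VEC x)(\forall\VEC y)\,\neg\psi(\VEC x,\VEC y)
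\qquad\text{and}\qquad
(\forall\VEC z)(\exists\VEC x)(\forall\VEC y)\,\neg\psi(\VEC z,\VEC x,\VEC y)
\]
is \stp-complete and \ptp-complete, respectively~\cite{Stockmeyer,Wrathall}. Call $\psi$ \emph{sparse} if it has at least two variables, no clause contains two opposite literals, and no two clauses share two literals. A standard substitution shows that this restriction is harmless (compare~\cite{MDMF}).

\begin{lemma}\label{lem:sparse}
Both problems remain hard for sparse formulas.
\end{lemma}

\begin{proof}
For each clause $P$ and each $\ell\in P$, add a variable $y_{P,\ell}$ to $\VEC y$. Replace $P$ by the clause $\{y_{P,\ell}\mid\ell\in P\}$ and the clauses $\{\overline{y_{P,\ell}},\ell\}$ for $\ell\in P$. A valuation of the old variables satisfies the old formula if and only if it extends to one that satisfies the new formula, so the answer does not change. Each new literal occurs once, each clause has at most one old literal, and no clause has opposite literals. Adding two unused variables to $\VEC y$ if necessary, we obtain a sparse formula.
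\end{proof}

\section{Complexity of star and biclique coloring}\label{sec:coloring}

We first describe the construction shared by both reductions, and then apply it to the coloring problems.

\subsection{Frames and switchers}

Let $\psi$ be a sparse formula, and let $\Lambda$ consist of both literals of each of its variables.

\begin{defn}[frame]
A \emph{frame} for $\psi$ is a graph $F$ with a distinguished vertex $s\notin\Lambda$ such that $\Lambda\cup\{s\}$ is an independent set of $F$ that meets every component. A coloring $\rho$ of $F$ is \emph{good} if it is a vertex coloring and no valuation satisfying $\psi$ has all its literals colored $\rho(s)$.
\end{defn}

\begin{defn}[graph of a frame]
The graph $G(F,\psi)$ is built from the vertices of $F$, without its edges, by the following rules.
\begin{description}
\item[Formula:] join each literal to its opposite. For each clause, add a \emph{clause vertex} adjacent to the literals of the clause. Join $s$ to all the literals and clause vertices.
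\item[Switchers:] for each edge $vw$ of $F$, add a clique $C(vw)$ of $k$ new vertices, all adjacent to $v$ and $w$. This clique is the \emph{switcher} of $vw$.
\item[Leaves:] attach a new vertex of degree one, a \emph{leaf}, to each clause vertex and to each vertex of $F$ other than $s$.
\end{description}
\end{defn}

Every edge $vw$ of $F$ has an end outside $\Lambda\cup\{s\}$, and that end is adjacent in $G(F,\psi)$ only to its leaf and its switchers. Therefore,
\begin{equation}\label{eq:private}
\text{$v$ and $w$ are not adjacent in $G(F,\psi)$, and their set of common neighbors is $C(vw)$.}
\end{equation}

\begin{lemma}\label{lem:free}
The graph $G=G(F,\psi)$ is connected and $\{C_4,K_{k+2}\}$-free.
\end{lemma}

\begin{proof}
Connectivity holds because every component of $F$ meets $\Lambda\cup\{s\}$. Let $u\in C(vw)$. By~\eqref{eq:private}, a clique containing $u$ has at most $k+1$ vertices. On an induced $C_4$ through $u$, the neighbors of $u$ would have to be $v$ and $w$. By~\eqref{eq:private}, the fourth vertex would lie in $C(vw)$ and be adjacent to $u$, which is impossible. So an induced $C_4$ or $K_{k+2}$ avoids the switchers and, clearly, the leaves. It is thus contained in $V(H)\cup\{s\}$, where $H$ is the subgraph induced by the literals and the clause vertices.

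In $H$ the literals induce a matching and the clause vertices are independent. Hence a triangle would come from a clause with opposite literals, and a $4$-cycle from two clauses that share two literals. As $\psi$ is sparse, $H$ has neither. Since $s$ is adjacent to all of $H$, adding it creates no induced $C_4$ and no $K_4$.
\end{proof}

The next lemma is the only place where stars are analyzed.

\begin{lemma}\label{lem:transfer}
Let $G=G(F,\psi)$. Then,
\begin{enumerate}[(i)]
\item $G$ has a star $k$-coloring if and only if $F$ has a good $k$-coloring, and
\item $G$ is star $k$-choosable if and only if $F$ has a good $L$-coloring for every $k$-list assignment $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together. Note that $G[N(s)]$ is the disjoint union of the graph $H$ above and the switchers $C(sw)$, because $s$ has no neighbor in $\Lambda$ in the frame.

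Let $L$ be a $k$-list assignment of $G$, and suppose $\rho$ is a good $L$-coloring of $F$. Extend $\rho$ within the lists as follows. Give distinct colors to the vertices of each switcher, give each clause vertex a color other than $\rho(s)$, and then give each leaf a color other than that of its neighbor. Suppose $S$ is a monochromatic maximal star, and let $v$ be a center of $S$. We may assume that $v$ is not a leaf, for otherwise $S$ is an edge and its other end is a center too. By Observation~\ref{obs:stars}, $I=S\setminus\{v\}$ is a maximal independent set of $G[N(v)]$.
\begin{itemize}
\item If $v$ has a leaf, then $I$ contains it.
\item If $v\in C(ab)$, then $I$ is either $\{a,b\}$ or another vertex of $C(ab)$.
\item If $v=s$, then $I$ contains no clause vertex, as these are not colored $\rho(s)$. By maximality, $I$ contains exactly one literal of each variable and a literal of each clause. So $I\cap\Lambda$ is a valuation satisfying $\psi$.
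\end{itemize}
In each case $S$ has two colors, a contradiction. Thus $\rho$ is a star $L$-coloring of $G$.

For the converse, let $L$ be a $k$-list assignment of $F$. Give all the vertices of $C(vw)$ the list of one end $v$ of the edge, choosing $v=s$ if $s$ is an end. Give the leaves and the clause vertices the list $L(s)$. Observe that if all the lists of $F$ are $\{1,\ldots,k\}$, then so are those of $G$. It is now enough to show that every star $L$-coloring $\rho$ of $G$ is good on $F$.

The $k$ vertices of $C(vw)$ are twins, so they have distinct colors by Observation~\ref{obs:stars}. Hence some $u\in C(vw)$ has color $\rho(v)$, where $v$ is the chosen end. As $\{u,v,w\}$ is a maximal star, $\rho(v)\neq\rho(w)$. Next, let $\nu$ be a valuation satisfying $\psi$, so that $\nu$ is a maximal independent set of $H$ with $|\nu|\geq2$. Add to $\nu$ the vertex of color $\rho(s)$ from each switcher $C(sw)$. The result is a maximal independent set of $G[N(s)]$, and it forms a maximal star with $s$. Consequently, some literal of $\nu$ is not colored $\rho(s)$.
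\end{proof}

\subsection{Hardness of the star coloring problem}

\begin{theorem}\label{thm:coloring}
For every $k\geq2$, \textsc{star $k$-coloring} and \textsc{biclique $k$-coloring} are \stp-complete, even on $\{C_4,K_{k+2}\}$-free graphs.
\end{theorem}

\begin{proof}
Given a sparse formula $\psi(\VEC x,\VEC y)$, define a frame $F$ as follows. Take a clique $d_1,\ldots,d_{k-1}$, and join it completely to $s$ and to both literals of each variable of $\VEC y$. For each variable $x$ of $\VEC x$, add a path $x,a_x,b_x,\overline x$, and join its four vertices to $d_2,\ldots,d_{k-1}$.

In a vertex $k$-coloring $\rho$ of $F$, all the literals of $\VEC y$ have color $\rho(s)$, and each path alternates between the colors $\rho(s)$ and $\rho(d_1)$. Hence the literals of $\VEC x$ colored $\rho(s)$ form a valuation $\beta$ of $\VEC x$. Every $\beta$ arises in this way, since the paths can be colored independently. The valuations colored $\rho(s)$ are precisely the extensions of $\beta$ to $\VEC y$, so $\rho$ is good if and only if none of them satisfies $\psi$.

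Thus $F$ has a good $k$-coloring if and only if $(\exists\VEC x)(\forall\VEC y)\neg\psi$ is true. Since $G(F,\psi)$ is computable in polynomial time, the theorem follows from Lemmas~\ref{lem:sparse}, \ref{lem:free}, and~\ref{lem:transfer}.
\end{proof}

\section{Complexity of the choosability problems}\label{sec:choosability}

For choosability, only the frame changes. One may think of an adversary who picks the lists and wants literals to get the color of $s$, while we pick the coloring and try to prevent it. The gadget of a variable determines how much each side can achieve.

\subsection{Selectors}

Fix two vertices $u,w$ and a color $c$. We consider four conditions on a coloring, each weaker than the previous one, and attach a number to each of them.
\begin{center}
\begin{tabular}{cll}
$Q_1$: & neither $u$ nor $w$ has color $c$, & $t_1=(k-1)^2\,k^{k-2}$,\\
$Q_2$: & $u$ does not have color $c$, & $t_2=(k^2-k)\,k^{k-2}$,\\
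$Q_3$: & $u$ and $w$ do not both have color $c$, & $t_3=(k^2-1)\,k^{k-2}$,\\
$Q_4$: & no restriction, & $t_4=k^k$.
\end{tabular}
\end{center}
Note that $t_1<t_2<t_3<t_4$. If $A$ is a set of $k$ vertices containing $u$ and $w$, and $L$ is a $k$-list assignment, then at least $t_i$ of the $L$-colorings of $A$ satisfy $Q_i$. The number is exactly $t_i$ when $c\in L(u)\cap L(w)$.

\begin{defn}[selector]
For $i\in\{1,2,3\}$, an \emph{$i$-selector connecting $u,w$} is a complete bipartite graph with sides $A$ and $B$, where $|A|=k$, $|B|=t_i$, and $u,w\in A$.
\end{defn}

The definition is symmetric in $u$ and $w$, so either of them can play the role of $u$ in $Q_2$. For $k=2$, the selectors are $K_{2,1}$, $K_{2,2}$, and $K_{2,3}$.

\begin{lemma}\label{lem:selector}
Let $K$ be an $i$-selector connecting $u,w$, and let $c$ be a color. Then,
\begin{enumerate}[(i)]
\item for every $k$-list assignment $L$, some vertex $L$-coloring of $K$ satisfies $Q_{i+1}$, and
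\item for some $k$-list assignment $L$, no vertex $L$-coloring of $K$ satisfies $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an $L$-coloring $\sigma$ of $A$ is \emph{blocked} if $\sigma(A)=L(b)$ for some $b\in B$. Since $|\sigma(A)|\leq k$, it extends to a vertex $L$-coloring of $K$ if and only if it is not blocked.

(i) Suppose all the $L$-colorings of $A$ that satisfy $Q_{i+1}$ are blocked. There are at least $t_{i+1}>|B|$ of them, so two distinct ones, $\sigma$ and $\tau$, are bijections onto the same list. They differ on at least two vertices, so $\tau(a)\notin\{\sigma(a),c\}$ for some $a\in A$. Modify $\sigma$ by giving $a$ the color $\tau(a)$. The resulting $L$-coloring still satisfies $Q_{i+1}$, because no new vertex gets color $c$. It uses only $k-1$ colors, so it is not blocked, a contradiction.

(ii) Choose the lists on $A$ pairwise disjoint, except that $L(u)\cap L(w)=\{c\}$. Exactly $t_i=|B|$ of the $L$-colorings of $A$ satisfy $Q_i$. None of them gives $c$ to both $u$ and $w$, so each uses $k$ colors. Take their sets of colors as the lists on $B$. Then all of them are blocked.
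\end{proof}

\subsection{Hardness of the star choosability problem}

\begin{theorem}\label{thm:choosability}
For every $k\geq2$, \textsc{star $k$-choosability} and \textsc{biclique $k$-choosability} are \ptp-complete, even on $\{C_4,K_{k+2}\}$-free graphs.
\end{theorem}

\begin{proof}
Given a sparse formula $\psi(\VEC z,\VEC x,\VEC y)$, let $F$ be the disjoint union of
\begin{itemize}
\item a $1$-selector connecting $x,\overline x$ for each variable $x$ of $\VEC x$,
\item a $2$-selector connecting $z,\overline z$ for each variable $z$ of $\VEC z$,
\item a $3$-selector connecting $y,\overline y$ for each variable $y$ of $\VEC y$, and
\item a $3$-selector connecting $s$ and a new vertex.
\end{itemize}
Then $F$ is a frame, and $G(F,\psi)$ is computable in polynomial time because $k$ is fixed. By Lemmas~\ref{lem:sparse}, \ref{lem:free}, and~\ref{lem:transfer}, it suffices to show that $(\forall\VEC z)(\exists\VEC x)(\forall\VEC y)\neg\psi$ is true if and only if $F$ has a good $L$-coloring for every $k$-list assignment $L$.

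Suppose the sentence is true, and let $L$ be given. We build a vertex $L$-coloring $\rho$ by applying Lemma~\ref{lem:selector}~(i) to one selector at a time. First color the $3$-selectors in any way, and let $c=\rho(s)$. Next color the $2$-selectors so that each variable of $\VEC z$ has a literal not colored $c$. Let $\alpha$ be a valuation of $\VEC z$ whose false literals are not colored $c$. By hypothesis, there is a valuation $\beta$ of $\VEC x$ such that no extension of $\alpha\cup\beta$ satisfies $\psi$. Finally, color the $1$-selectors so that the literals that are false in $\beta$ are not colored $c$. Any valuation with all its literals colored $c$ extends $\alpha\cup\beta$, so it does not satisfy $\psi$. Hence $\rho$ is good.

For the converse, let $\alpha$ be any valuation of $\VEC z$, and fix a color $c$. By Lemma~\ref{lem:selector}~(ii), we can choose $L$ so that every vertex $L$-coloring of $F$ gives color $c$ to
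\begin{itemize}
\item at least one literal of each variable of $\VEC x$ (as $Q_1$ fails),
\item every literal of $\alpha$ (as $Q_2$ fails, with that literal as $u$), and
\item $s$ and both literals of each variable of $\VEC y$ (as $Q_3$ fails).
\end{itemize}
Take a good $L$-coloring, and let $\beta$ be a valuation of $\VEC x$ formed by literals of color $c$. Every extension of $\alpha\cup\beta$ to $\VEC y$ has all its literals colored like $s$, so none of them satisfies $\psi$. As $\alpha$ was arbitrary, the sentence is true.
\end{proof}

\section{Further remarks and open problems}

The frame in Theorem~\ref{thm:choosability} always has a good $k$-coloring: it is bipartite, and it can be colored so that the literals get color $1$ and $s$ gets color $2$. By Lemma~\ref{lem:transfer}, the choosability problems are therefore \ptp-hard even on $\{C_4,K_{k+2}\}$-free graphs that have a star $k$-coloring.

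The article~\cite{GST} also studies several other graph classes, and it extends the coloring result to graphs without short holes (induced cycles of length at least four). We have not treated these results. Our graphs contain holes of length five, since two opposite literals are adjacent and have a common neighbor in their selector. In particular, the following question from the arXiv version of~\cite{GST} is not answered here.

\begin{openproblem}
For a fixed $h\geq6$, is \textsc{star $k$-choosability} \ptp-complete on graphs with no hole shorter than $h$?
\end{openproblem}

\end{document}
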